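\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gD}{\mathfrak D}
\newcommand{\idp}{\mathfrak p}
\newcommand{\kO}{\mathcal O}
\newcommand{\kL}{\mathcal L}
\newcommand{\TT}{\mathsf T}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Wr}{Wr}

\title[Spectral modules and isospectral rigidity]{Spectral modules over algebras of quasi-invariants and isospectral rigidity of Calogero--Moser systems}
\author{Claude}
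\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burban and Zheglov classified the rank one Cohen--Macaulay modules over an algebra of planar quasi-invariants and identified the spectral module of the Calogero--Moser system among them. In any dimension, we describe all realizations of an algebra of quasi-invariants by differential operators with the standard symbols, together with their spectral modules. For all Baker--Akhiezer arrangements and all real arrangements we make the list explicit: apart from Adler--Moser deformations of one-dimensional factors, a rational Calogero--Moser system has no isospectral deformations other than translations. On the other hand, deformations by operators of infinite order always exist.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
We start with the one-dimensional situation. Let $Q_m$ be the ring of power series in $s$ without the terms $s,s^3,\dots,s^{2m-1}$, and let $A_m=\CC[s]\cap Q_m$. For an odd polynomial $\tau(s)$ of degree less than $2m$, let $q_j(v)$ be the coefficient of $s^{2j-1}$ in $e^{vs-\tau(s)}$. Using the Wronskian, put
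\begin{equation}\label{E:AM}
\theta_\tau=\Wr(q_1,\dots,q_m),\qquad u_\tau=-2(\log\theta_\tau)''.
\end{equation}
The functions $u_\tau$ are the Adler--Moser potentials \cite{AM}, and $u_0=m(m+1)v^{-2}$. The following facts are classical; see \cite{Kr,Wi}.
\begin{itemize}
\item The modules $\CC[s]\cap e^\tau Q_m$ represent the elements of $\Pic(A_m)$.
\item Each of them with $\theta_\tau(0)\ne0$ is the spectral module of a commutative algebra of differential operators containing $\partial_v^2-u_\tau$.
\end{itemize}
So almost every line bundle on a cuspidal curve is spectral. Our aim is to find out which modules are spectral in higher dimensions.

Let $V=\CC^n$, $n\ge2$, with its standard symmetric form, and write $\alpha(z)=(\alpha,z)$. A \emph{weighted arrangement} $(\Pi,m)$ is a finite set of pairwise non-proportional vectors $\alpha\in V$ with $(\alpha,\alpha)=1$, together with positive integers $m_\alpha$. We assume:
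\begin{equation}\label{E:ND}
\text{the form is non-degenerate on the span of every subset of $\Pi$.}
\end{equation}
This is automatic for $n=2$ and for $\Pi\subset\RR^n$, and also for the Baker--Akhiezer arrangements defined below (Proposition \ref{P:ND}). Put
\[
R=\CC[V],\qquad \delta=\prod_{\alpha\in\Pi}\alpha(z)^{m_\alpha},\qquad \delta_\alpha=\delta/\alpha(z)^{m_\alpha},\qquad \mu=\deg\delta .
\]
Given $\alpha$, we write $z=y+s\alpha$ with $y\in H_\alpha=\alpha^\perp$ and expand functions of $z$ in powers of $s$, with coefficients depending on $y$. The \emph{algebra of quasi-invariants} is
\[
A=A(\Pi,m)=\{f\in R\mid f\in Q_{m_\alpha}\text{ for all }\alpha\in\Pi\}.
\]

A \emph{realization} of $A$ is an algebra homomorphism $\Xi\colon A\to\gD=\CC[[x_1,\dots,x_n]][\partial_1,\dots,\partial_n]$ such that $\Xi(f)-f(\partial)$ has order less than $\deg f$ for homogeneous $f$. Its \emph{spectral module} is $F=\gD/(x_1,\dots,x_n)\gD$, on which $A$ acts by right multiplication. We call $\Xi$ \emph{maximal} if $F$ is locally free in codimension one. Two realizations are \emph{gauge equivalent} if they are conjugate by a unit of $\CC[[x]]$.

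Consider a potential $u=\sum_l m_l(m_l+1)l^{-2}$, where $l$ runs over finitely many functions of the form $\alpha(x)-c$ and the $m_l$ are positive integers. It satisfies the \emph{locus equations} of Chalykh, Feigin and Veselov \cite{CFV} if its expansion in the direction normal to each hyperplane $l=0$ has no terms $l,l^3,\dots,l^{2m_l-1}$. We call $(\Pi,m)$ a \emph{locus arrangement} if this holds for the Calogero--Moser potential $\sum m_\alpha(m_\alpha+1)\alpha(x)^{-2}$. A locus arrangement is \emph{Baker--Akhiezer} if, in addition, $\delta_\alpha\in Q_{m_\alpha}$ for all $\alpha$. Taking logarithms, this condition becomes
\begin{equation}\label{E:BA}
\sum_{\beta\ne\alpha}m_\beta\frac{(\alpha,\beta)^{2j-1}}{\beta(y)^{2j-1}}=0\quad\text{on }H_\alpha,\qquad 1\le j\le m_\alpha,
\end{equation}
as in \cite{FJ,BZ}. Coxeter arrangements with invariant multiplicities are Baker--Akhiezer. A locus arrangement has a realization by the integrals of its Calogero--Moser operator, translated by any $\xi\in V$ with $\delta(\xi)\ne0$; see \cite{CV,CFV}.

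For $n=2$, Burban and Zheglov \cite{BZ} classified the Cohen--Macaulay $A$-modules of rank one and computed $\Pic(A)$. For Baker--Akhiezer line arrangements and generic $\xi$, they proved that the Calogero--Moser system has the projective spectral module
\begin{equation}\label{E:BZ}
\{f\in R\mid e^{-(\xi,z)}f\text{ is quasi-invariant}\}.
\end{equation}
Their classification involves functional parameters, and it leaves open which other modules are spectral. Here is an overview of our results.

\medskip\noindent
\textsl{1.~Modules of rank one}. The classification of \cite{BZ} extends to divisorial modules in any dimension, and $\Pic(A)\cong R/A$; see Theorems \ref{T:modules} and \ref{T:Pic}.

\medskip\noindent
\textsl{2.~Description of all spectral modules}. Let $\tau=(\tau_\alpha)_{\alpha\in\Pi}$ be a collection of odd polynomials $\tau_\alpha\in\CC[s]$ with $\deg\tau_\alpha<2m_\alpha$. Using \eqref{E:AM} with $m=m_\alpha$, put
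\[
W(\tau)=\{f\in R\mid f\in\delta_\alpha e^{\tau_\alpha}Q_{m_\alpha}\text{ for all }\alpha\},\qquad
u_\tau(x)=\sum_{\alpha\in\Pi}u_{\tau_\alpha}(\alpha(x)).
\]

\begin{thmA} Let $(\Pi,m)$ be any weighted arrangement.
\begin{enumerate}
\item Suppose that $u_\tau$ satisfies the locus equations and $\theta_{\tau_\alpha}(0)\ne0$ for all $\alpha$. Then there is a maximal realization $\Xi_\tau$ with spectral module $W(\tau)$ which sends $(z,z)$ to $\Delta-u_\tau$.
\item Every maximal realization is gauge equivalent to exactly one $\Xi_\tau$. Every realization is the restriction of a maximal realization of $A(\Pi,k)$ for some $0\le k_\alpha\le m_\alpha$, where vectors with $k_\alpha=0$ are omitted.
\item Maximal realizations exist if and only if $(\Pi,m)$ is a locus arrangement. The spectral module of such a realization is projective if and only if $(\Pi,m)$ is Baker--Akhiezer.
\end{enumerate}
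\end{thmA}

\noindent
\textsl{3.~Isospectral rigidity}. It remains to solve the locus equations for $\tau$. This is the problem of affine locus configurations from \cite[Section 5]{CFV}. The examples recorded there whose hyperplanes have no common point are one-dimensional or reducible. Call $\alpha\in\Pi$ \emph{isolated} if it is orthogonal to all other vectors of $\Pi$.

\begin{thmB} Let $(\Pi,m)$ be a locus arrangement satisfying one of these conditions:
\begin{enumerate}
\item[(a)] it is Baker--Akhiezer;
\item[(b)] $\Pi\subset\RR^n$;
\item[(c)] $n=2$, all $m_\alpha=1$ and $|\Pi|\ge N_0$, where $N_0$ is an absolute constant.
\end{enumerate}
Then $u_\tau$ satisfies the locus equations if and only if there is $\xi\in V$ such that $\tau_\alpha=\alpha(\xi)s$ for all non-isolated $\alpha$.
\end{thmB}

Thus the spectral modules of \cite{BZ} are the only ones. More precisely, for a Baker--Akhiezer arrangement of at least three lines, the spectral modules of maximal realizations are exactly the modules \eqref{E:BZ} with $\delta(\xi)\ne0$. The same is true for every Baker--Akhiezer arrangement without isolated vectors, in any dimension. These modules form an $n$-dimensional family in the infinite-dimensional group $\Pic(A)$. We do not know whether the conclusion of Theorem B holds for the remaining complex locus arrangements.

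\medskip\noindent
\textsl{4.~Deformations of infinite order}. In \cite[Section 6]{BZ}, the system of two orthogonal lines of multiplicity one is deformed inside an algebra of operators of infinite order. Theorem \ref{T:deform} extends this example to every locus arrangement.

\medskip
We rely on the theory of Baker--Akhiezer functions of \cite{Kr,CV,CFV}. Commutative algebras attached to locus potentials are studied in \cite[Section 5]{CFV} and \cite{Ch}. For linear $\tau$, the realization $\Xi_\tau$ is the one from \cite{CFV}. Case (c) of Theorem B also uses the classification of planar locus arrangements and two results of incidence geometry, which are stated where they are needed.

\medskip\noindent
\textit{List of notations}.

\smallskip\noindent
1.~We write $K_\alpha=\CC(H_\alpha)$. The space of odd polynomials in $s$ of degree less than $2k$ over a ring $K$ is denoted by $\TT_k(K)$. The coefficient field of $Q_k$ is always clear from the context.

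\smallskip\noindent
2.~For fixed $\alpha$ we write $x=x'+v\alpha$, where $x'\in H_\alpha$ and $v=\alpha(x)$. The degrees of a rational function $f$ in $x$ and in $x'$ are $\deg_xf$ and $\deg_\alpha f$. Its leading homogeneous parts in $z$, in $x$ and in $x'$ are $f^{\tp}$, $f^\infty$ and $f^\alpha$. Each is the quotient of the leading parts of the numerator and the denominator.

\section{Rank one modules over the algebra of quasi-invariants}

\subsection{Classification of divisorial modules}
The algebra $A$ is graded and contains $\delta^2R$. Let $R_\alpha$ be the localization of $R$ at the ideal $\alpha(z)R$, and let $\idp_\alpha=A\cap\alpha(z)R$.

\begin{lemma}\label{L:finite}
The algebra $A$ is finitely generated and $R$ is a finite $A$-module. Moreover, $R_{\idp_\alpha}=R_\alpha$ and $A_{\idp_\alpha}=R_\alpha\cap Q_{m_\alpha}$.
\end{lemma}

\begin{proof}
For the first claim it suffices to find, for every $z_0\ne0$, a homogeneous $f\in A$ of positive degree with $f(z_0)\ne0$. We use induction on $n$, starting from $n=0$. Let $\Pi_0=\{\alpha\mid\alpha(z_0)=0\}$ and let $U$ be its span. By \eqref{E:ND}, $A(\Pi_0,m)$ is the tensor product of $\CC[U^\perp]$ with an algebra of quasi-invariants on $U\ne V$. By induction, the map $V\to\operatorname{Spec}A(\Pi_0,m)$ is finite. Since the second factor is graded, $z_0\in U^\perp$ is the only point of its fibre. Let $G$ be the product of $\prod_{\beta\notin\Pi_0}\beta(z)^{2m_\beta}$ and a linear form not vanishing at $z_0$. The image of $\{G=0\}$ is closed and misses the image of $z_0$. So some homogeneous $f\in GR\cap A(\Pi_0,m)\subset A$ does not vanish at $z_0$.

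Let $r_\alpha$ be the reflection in $H_\alpha$. If $q\in R$ is not divisible by $\alpha(z)$, then $b_q=q\delta_\alpha^2\cdot r_\alpha(q\delta_\alpha^2)$ lies in $A\setminus\idp_\alpha$. If $p\in R$ and $p/q\in Q_{m_\alpha}$, then $b_qp/q\in A$. This gives the second claim.
\end{proof}

A finitely generated torsion free $A$-module $M$ is \emph{divisorial} if it is the intersection of its localizations at the primes of height one. Maximal Cohen--Macaulay modules are divisorial, and for $n=2$ the converse holds. For $0\le k_\alpha\le m_\alpha$ and $h_\alpha\in\TT_{k_\alpha}(K_\alpha)$, put
\[
M(k,h)=\{f\in R\mid f\in e^{h_\alpha}Q_{k_\alpha}\text{ for all }\alpha\}.
\]
For a unit $b\in K_\alpha[[s]]$ there is a unique $h\in\TT_k(K_\alpha)$ with $bQ_k=e^hQ_k$, namely the truncated odd part of $\log(b/b|_{s=0})$. In particular, $W(\tau)$ has the form $M(m,h)$.

\begin{theorem}\label{T:modules}
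The modules $M(k,h)$ are divisorial of rank one, and every divisorial module of rank one is isomorphic to exactly one of them. The module $M(k,h)$ is locally free in codimension one if and only if $k=m$.
\end{theorem}

\begin{proof}
A divisorial module $M$ of rank one embeds in $R$ so that its elements have no common factor. This embedding is unique up to a scalar. At a prime $\idp$ of height one other than the $\idp_\alpha$ we have $M_\idp=R_\idp=A_\idp$. The module $M_{\idp_\alpha}$ contains a unit $b$ of $R_\alpha$, so $b^{-1}M_{\idp_\alpha}$ lies between $A_{\idp_\alpha}$ and $R_\alpha$. The quotient $R_\alpha/A_{\idp_\alpha}$ is a cyclic module over $K_\alpha[s^2]/(s^{2m_\alpha})$, generated by $s$. Hence
\[
M_{\idp_\alpha}=R_\alpha\cap bQ_{k_\alpha}=R_\alpha\cap e^{h_\alpha}Q_{k_\alpha}
\]
for unique $k_\alpha$ and $h_\alpha$. This module is free exactly when $k_\alpha=m_\alpha$. Intersecting the localizations, we get $M=M(k,h)$.

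Conversely, $M(k,h)$ contains $\delta^2R$, and multiplication by the elements $b_q$ shows that its localization at $\idp_\alpha$ is $R_\alpha\cap e^{h_\alpha}Q_{k_\alpha}$. So it is divisorial, with invariants $(k,h)$.
\end{proof}

\subsection{The Picard group}
For $g\in R$, let $g_\alpha^-\in\TT_{m_\alpha}(\CC[H_\alpha])$ be the truncated odd part of $g$ in $s$. Put $P(g)=M(m,h)$ with $h_\alpha=-g_\alpha^-$. This is the module of all $f\in R$ such that $e^gf$ is quasi-invariant.

\begin{theorem}\label{T:Pic}
The map $g\mapsto P(g)$ induces an isomorphism $R/A\to\Pic(A)$. If $M(k,h)$ is projective, then its elements have no common zero.
\end{theorem}

\begin{proof}
Let $E_\alpha$ be the subalgebra of $R/(s^{2m_\alpha})$ consisting of the elements even in $s$. Then $P(g)$ is the kernel of the map of finite $A$-modules
\[
R\longrightarrow\bigoplus_\alpha\bigl(R/(s^{2m_\alpha})\bigr)/E_\alpha,\qquad f\mapsto\bigl(e^{g_\alpha^-}f\bigr)_\alpha .
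\]
After completion at any maximal ideal of $A$, the kernel contains $e^{-g}$, because $g-g_\alpha^-\in E_\alpha$. Hence the ideal $P(g)P(-g)$ equals $A$, and $P(g)$ is invertible. The inclusions $P(g)P(g')\subset P(g+g')$ are then equalities. We obtain a homomorphism $R\to\Pic(A)$, whose kernel is $A$ by Theorem \ref{T:modules}.

Let $M=M(k,h)$ be projective. Then $k=m$. The ideal $RM$ is invertible and has no common factor, so $RM=R$. Since $h_\alpha$ is the truncated odd part of $\log f$ for any $f\in M$ not divisible by $s$, its coefficients are regular on all of $H_\alpha$. Choose $f\in M$ with $f(0)=1$, and let $g$ be a Taylor polynomial of $-\log f$ at $0$ of sufficiently high degree. Then $M=P(g)$.
\end{proof}

For $n=2$ these two theorems restate results of \cite[Section 3]{BZ}. Abstract isomorphisms of the type $\Pic(A)\cong R/A$ are due to Dayton \cite{Da} and to Roberts and Singh \cite{RS}. For the projectivity of $P(g)$ with linear $g$ in the Coxeter case, see also \cite[Proposition 7.6]{BEG}.

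\section{Spectral modules of an algebra of quasi-invariants}

\subsection{Baker--Akhiezer functions}
The definition of $W(\tau)$ makes sense for $\tau_\alpha\in\TT_{m_\alpha}(L)$, where $L\supset\CC$ is any field. It gives a subspace $W_L(\tau)\subset L[z]$, cut out by linear equations whose coefficients are polynomials in the coefficients of $\tau$. We call $\tau$ \emph{regular} if $\theta_{\tau_\alpha}(0)\ne0$ for all $\alpha$. A vector $\xi\in L^n$ is identified with the collection $(\alpha(\xi)s)_\alpha$. Thus $\tau-x$ is regular if and only if $\theta_{\tau_\alpha}(\alpha(x))\ne0$ for all $\alpha$.

We shall repeatedly use Lemma \ref{L:AM} of the Appendix. It expresses the condition at $\alpha$ as a formula for the first $m_\alpha$ coefficients of a series in terms of the next $m_\alpha$.

\begin{lemma}\label{L:top}
\begin{enumerate}
\item If $\tau$ is regular and $0\ne f\in W_L(\tau)$, then $\delta$ divides $f^{\tp}$.
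\item Let $\kO\supset\CC$ be a discrete valuation ring with fraction field $L$. Suppose that $\tau$ is defined over $\kO$ and has regular reduction. If $f\in W_L(\tau)$ and $f^{\tp}=\delta$, then $f\in\kO[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d$ be the degree of $f/\delta_\alpha=\sum f_i(y)s^i$, so that $\deg f_i\le d-i$. By Lemma \ref{L:AM}(2), each $f_j$ with $j<m_\alpha$ is an $L$-linear combination of the $f_i$ with $i\ge m_\alpha$. Hence $\deg f_j<d-j$ for such $j$, and $s^{m_\alpha}$ divides $f^{\tp}$.

(2) Otherwise, the product of $f$ with a suitable positive power of a uniformizer has a non-zero reduction of degree less than $\mu$. This contradicts (1).
\end{proof}

\begin{definition}
A collection $\tau$ over $\CC$ is \emph{admissible} if $W_{\CC(x)}(\tau-x)$ contains an element $\Phi_\tau(x,z)$ with $\Phi_\tau^{\tp}=\delta$. This element is unique by Lemma \ref{L:top}. We call $\Psi_\tau=\Phi_\tau e^{(x,z)}$ the \emph{Baker--Akhiezer function} of $\tau$.
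\end{definition}

\begin{proposition}\label{P:Krichever}
Let $\tau$ be admissible.
\begin{enumerate}
\item We have $(\Delta-u_\tau)\Psi_\tau=(z,z)\Psi_\tau$.
\item If $\tau$ is regular, there is a unique realization $\Xi_\tau$ with $\Xi_\tau(f)\Psi_\tau=f\Psi_\tau$ for all $f\in A$. Its spectral module is $W(\tau)$, which has a basis with leading parts $z^p\delta$, $p\in\ZZ_{\ge0}^n$.
\item The collection $0$ is admissible, and $\Phi_0=\lim_{\varepsilon\to0}\varepsilon^{-\mu}\Phi_\tau(x/\varepsilon,\varepsilon z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $W_{\CC(x)}(\tau-x)$ is stable under $A$. Differentiating its equations shows that it is also stable under the operators $\partial_i+z_i$.

(1) Fix $\alpha$, put $m=m_\alpha$ and write $\Phi_\tau/\delta_\alpha=\sum f_is^i$. The functions $f_m-1$ and $f_i$, $i>m$, have negative degree in $y$. By Lemma \ref{L:AM}(2), so does $f_j-\lambda_{jm}(v)$ for $j<m$. Let $\varphi_1$ be the component of $\Phi_\tau/\delta$ of degree $-1$ in $z$. It follows that the polar part of $\varphi_1$ along $H_\alpha$ is $\lambda_{m-1,m}(v)/s$. Therefore
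\begin{equation}\label{E:sub}
\varphi_1=-\sum_{\alpha\in\Pi}\frac{(\log\theta_{\tau_\alpha})'(\alpha(x))}{\alpha(z)},\qquad 2(z,\partial)\varphi_1=u_\tau .
\end{equation}
So $(\Delta+2(z,\partial)-u_\tau)\Phi_\tau$ is an element of $W_{\CC(x)}(\tau-x)$ of degree less than $\mu$. It vanishes by Lemma \ref{L:top}(1).

(2) We follow Krichever's argument. Let $\kO$ be obtained from $\CC[x]$ by inverting all $\theta_{\tau_\alpha}(\alpha(x))$. Then $\kO\subset\CC[[x]]$, and $\Phi_\tau\in\kO[z]$ by Lemma \ref{L:top}(2). The elements $(\partial+z)^p\Phi_\tau$ have leading parts $z^p\delta$. By Lemma \ref{L:top}(1) they form an $\kO$-basis of $W_{\CC(x)}(\tau-x)\cap\kO[z]$. Expanding $f\Phi_\tau$ in this basis gives a unique operator $\Xi_\tau(f)$, and it has the required symbol. Uniqueness makes $\Xi_\tau$ a homomorphism. By the same lemma, the values of the basis elements at $x=0$ form a basis of $W(\tau)$. Thus $D\mapsto(D\Psi_\tau)|_{x=0}$ induces an isomorphism of $A$-modules $F\to W(\tau)$.

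(3) The rescaled polynomial has leading part $\delta$ and satisfies the conditions for the collection $\tau(\varepsilon s)-x$. Apply Lemma \ref{L:top}(2) to $\CC(x)[\varepsilon]_{(\varepsilon)}$ and set $\varepsilon=0$.
\end{proof}

\begin{proposition}\label{P:locus}
A collection $\tau$ is admissible if and only if $u_\tau$ satisfies the locus equations.
\end{proposition}

\begin{proof}
Suppose that $(\Delta-u)\Psi=(z,z)\Psi$ has a non-zero solution $\Psi=\Phi e^{(x,z)}$, with $\Phi$ polynomial in $z$ and rational in $x$. Then $u$ satisfies the locus equations by \cite[Theorems 2.1 and 2.2]{CFV}. This proves one implication.

Conversely, let $u_\tau=\sum m_l(m_l+1)l^{-2}$ satisfy the locus equations. Put $\Lambda=\prod l^{m_l}$, $d=\deg\Lambda$ and $\kL_\zeta=\Delta+2(\zeta,\partial)-u_\tau$. All functions of $x$ below have a power of $\Lambda$ as denominator. For such a function $r\ne0$ we use two observations.
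\begin{itemize}
\item[(i)] If $\kL_\zeta r=0$, then $(\zeta,\partial)r^\infty=0$. So $r^\infty$ has no pole along $H_\beta$ when $\beta(\zeta)\ne0$.
\item[(ii)] We have $\deg_xr^\alpha\le\deg_xr$ and $\deg_\alpha r^\infty\le\deg_\alpha r$. Indeed, these inequalities hold for polynomials, and they are equalities for $\Lambda$.
\end{itemize}

\smallskip\noindent
\underline{Step 1}. We construct an eigenfunction by Berest's formula, as in \cite[Theorems 3.1 and 5.1]{CFV}. Put
\[
\varphi=\frac{\kL_z^d\Lambda}{2^dd!\,\Lambda^\infty(z)}.
\]
Then $\deg_x(\varphi-1)<0$. By the locus equations, $\Delta-u_\tau$ preserves the space of functions whose normal expansion at each hyperplane $l=0$ lies in $l^{-m_l}Q_{m_l}$. This space contains $\Lambda e^{(x,z)}$, so all $\Lambda\kL_z^j\Lambda$ are polynomials. Their degrees in $x$ decrease, so they vanish for large $j$. By (i), $\kL_z$ is injective on functions of negative degree. Hence $\kL_z\varphi=0$. It follows that $\varphi^{\tp}$ is killed by $(z,\partial)$, and so is polynomial in $x$. As $\deg_x(\varphi-1)<0$, we get $\varphi^{\tp}=1$.

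\smallskip\noindent
\underline{Step 2}. Fix $\alpha$ and put $m=m_\alpha$. Let $\varphi_\alpha=s^{-m}p_{\tau_\alpha}(v,s)$, in the notation of Lemma \ref{L:AM}(3), and let $r=\varphi-\varphi_\alpha$. We claim that $\deg_\alpha r<0$. The function $\kL_zr=(u_\tau-u_{\tau_\alpha}(v))\varphi_\alpha$ has negative degree in $x'$. If $\deg_\alpha r\ge0$, then
\[
(\partial_v^2+2s\partial_v-u_{\tau_\alpha})r^\alpha=0 .
\]
This forces $r^\alpha$ to have degree $0$ in $v$. Then $\deg_xr^\alpha\ge0>\deg_xr$, contrary to (ii).

\smallskip\noindent
\underline{Step 3}. Expand $s^m\varphi e^{vs-\tau_\alpha}=\sum_jc_js^j$ as a Laurent series. Then $\kL_yc_j=c_{j-2}$. Let $J$ consist of $1,3,\dots,2m-1$ and the negative integers. The function $\varphi_\alpha$ does not contribute to $c_j$ for $j\in J$, so $\deg_\alpha c_j<0$ by Step 2. Suppose that $j\in J$ is minimal with $c_j\ne0$. Then $\kL_yc_j=0$. By (i), $c_j^\infty$ is polynomial in $x'$, which contradicts (ii). Hence $c_j=0$ for all $j\in J$. As this holds for every $\alpha$, the function $\delta\varphi$ is polynomial in $z$ and belongs to $W_{\CC(x)}(\tau-x)$.
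\end{proof}

\subsection{From a realization to its Baker--Akhiezer function}

\begin{theorem}\label{T:all}
The spectral module of any realization $\Xi$ is Cohen--Macaulay of rank one, hence isomorphic to some $M(k,h)$. There is a unique regular admissible collection $\tau$ for $(\Pi,k)$ such that $\Xi$ is gauge equivalent to the restriction of $\Xi_\tau$. For this collection, $M(k,h)=W(\tau)$.
\end{theorem}

\begin{proof}
Filter $F$ by the order of operators. The associated graded $A$-module is $R$. Let $A_0\subset A$ be a graded Noether normalization. A homogeneous basis of $R$ over $A_0$ lifts to a basis of $F$. So $F$ is Cohen--Macaulay of rank one, and we identify it with $M(k,h)$. Let $w_p\in M(k,h)$ be the class of $\partial^p$. Expansion in the lifted basis gives $\deg w_p\le|p|+C$ for some constant $C$. Put
\[
\Psi=\sum_pw_p\frac{x^p}{p!},\qquad \Phi=\Psi e^{-(x,z)}=\sum_p\phi_p(z)x^p .
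\]
The class of $D\in\gD$ in $F$ is $(D\Psi)|_{x=0}$. Hence $\Xi(f)\Psi=f\Psi$ for all $f\in A$.

\smallskip\noindent
\underline{Step 1}: \emph{$\Phi$ is polynomial in $z$}. Let $d(N)=\max_{|p|\le N}\deg\phi_p$, so that $d(N)\le N+C$. The operator $D_i=\partial_i\Xi(\delta^2)-\Xi(z_i\delta^2)$ has order at most $2\mu$, and $\delta^2\partial_i\Phi=D_i(x,\partial+z)\Phi$. Comparing Taylor coefficients, we get
\[
d(N+1)\le\max_{0\le j\le2\mu}\bigl(d(N+j)-j\bigr).
\]
Call $N+1$ a jump if $d(N+1)>d(N)$. In that case $d(N+j)\ge d(N+1)+j$ for some $2\le j\le2\mu$. For the least such $j$, the number $N+j$ is again a jump. Repeating this, we find a sequence of jumps along which $d$ grows with slope at least $2\mu/(2\mu-1)>1$. This is impossible. So there are no jumps, $\Phi$ has degree $d=d(0)$ in $z$, and $\Phi^{\tp}(0,z)\ne0$.

The remaining steps only involve $\Phi$ and $M(k,h)$. We therefore rename $k$ as $m$, and change $\Pi$, $\delta$ and $\mu$ accordingly.

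\smallskip\noindent
\underline{Step 2}: \emph{after a gauge transformation, $\Phi$ is rational and $\Phi^{\tp}=\delta$}. We have $w_p^{\tp}=z^p\Phi^{\tp}(0,z)$. So for $N\ge d$, the elements of $M(m,h)$ of degree at most $N$ form a space of dimension $\binom{N-d+n}{n}$. This space is defined by the vanishing of $\mu$ polynomials in $n-1$ variables, each of degree at most $N+\mathrm{const}$. Comparing codimensions as $N\to\infty$, we obtain $d\le\mu$.

Let $L$ be the fraction field of $\CC[[x]]$. Let $M_L$ consist of all $f\in L[z]$ with $fe^{\alpha(x)s-h_\alpha}\in Q_{m_\alpha}$ for every $\alpha$. It contains the elements $(\partial+z)^p\Phi$. It is defined by linear equations over $\CC[x]$, which at $x=0$ define $M(m,h)$. The rank of a linear system cannot increase under specialization. Counting dimensions in each degree, we conclude that the $(\partial+z)^p\Phi$ form a basis of $M_L$.

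Since $\delta^2\in M_L$, the polynomial $\Phi^{\tp}$ divides $\delta^2$. So $\Phi^{\tp}=g(x)\delta'(z)$, where $\delta'\in R$ and $g$ is a unit of $\CC[[x]]$. Replacing $\Xi$ by $g^{-1}\Xi g$ and $\Phi$ by $g^{-1}\Phi$, we may assume that $g=1$. Now $\Phi$ is the only element of $M_L$ with leading part $\delta'$. Hence $\Phi\in\CC(x)[z]$.

Apply Lemma \ref{L:AM}(2) with $K=K_\alpha$. The coefficients $\lambda_{ji}(\alpha(x))$ have negative degree in $x$, so $s^{m_\alpha}$ divides $\Phi^\infty$. Thus $\delta$ divides $\Phi^\infty$. Together with $d\le\mu$, this shows that $d=\mu$ and that $\delta'$ is proportional to $\delta$. We normalize $\delta'=\delta$.

\smallskip\noindent
\underline{Step 3}: \emph{the parameters are constant}. Fix $\alpha$ and put $m=m_\alpha$. Define $\tau_\alpha\in\TT_m(K_\alpha)$ by $e^{h_\alpha}Q_m=\delta_\alpha e^{\tau_\alpha}Q_m$. For $\beta\ne\alpha$ we have $\deg_\alpha\beta(x)=1$. So the argument just used shows that $\beta(z)^{m_\beta}$ divides $\Phi^\alpha$. Hence $\Phi^\alpha=\delta_\alpha p$, where $0\ne p\in\CC(x)[z]$ has degree at most $m$.

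The equations at $\alpha$ do not involve $x'$, so $pe^{vs-\tau_\alpha}\in Q_m$. By Lemma \ref{L:AM}(2), the coefficient of $s^m$ in $p$ is non-zero. Thus $\Phi^\alpha$ has degree $\mu$ in $z$, and its leading part in $z$ must be $\delta$. In other words, $p-s^m$ has total degree less than $m$ in $(y,s)$. Therefore $p=p_{\tau_\alpha}$, and its coefficient $-(\log\theta_{\tau_\alpha})'$ at $s^{m-1}$ does not depend on $y$. Lemma \ref{L:AM}(3) now gives $\tau_\alpha\in\TT_m(\CC)$.

\smallskip
We have shown that $M(m,h)=W(\tau)$, that $\tau$ is admissible and that $\Phi=\Phi_\tau$. As $\Phi$ is regular at $x=0$, formula \eqref{E:sub} shows that $\tau$ is regular. A differential operator is determined by its action on $\Psi_\tau$, so $\Xi$ is the restriction of $\Xi_\tau$. Finally, gauge equivalent realizations have isomorphic spectral modules, so $\tau$ is unique by Theorem \ref{T:modules}.
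\end{proof}

\begin{proposition}\label{P:proj}
Let $\tau$ be admissible. Then $W(\tau)$ is projective if and only if $(\Pi,m)$ is Baker--Akhiezer. In this case there is $g\in R$ with $g_\alpha^-=\tau_\alpha$ for all $\alpha$.
\end{proposition}

\begin{proof}
By Propositions \ref{P:Krichever}(3) and \ref{P:locus}, $(\Pi,m)$ is a locus arrangement. If $W(\tau)$ is projective, it contains some $f$ with $f(0)=1$, by Theorem \ref{T:Pic}. Then $f(\varepsilon z)e^{-\tau_\alpha(\varepsilon s)}/\delta_\alpha\in Q_{m_\alpha}$. Setting $\varepsilon=0$ gives $\delta_\alpha\in Q_{m_\alpha}$.

Conversely, let $(\Pi,m)$ be Baker--Akhiezer, and choose $\xi\in V$ with $\delta(\xi)\ne0$. The module $W(\xi)=P(-(\xi,z))$ is projective, so its elements do not all vanish at $z=0$. It is spanned by the values of the $(\partial+z)^p\Phi_0$ at $x=-\xi$. Hence $\Phi_0(x,0)\ne0$, and so $\Phi_\tau(x,0)\ne0$ by Proposition \ref{P:Krichever}(3). For generic $x_0\in V$ we thus get $f\in W(\tau-x_0)$ with $f(0)=1$. The power series $(x_0,z)+\log f$ has truncated odd part $\tau_\alpha$ at each $\alpha$. So does its Taylor polynomial $g$ of high degree. Then $W(\tau)=P(-g)$ is projective.
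\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) follows from Propositions \ref{P:Krichever} and \ref{P:locus}, and part (2) from Theorem \ref{T:all}. A maximal realization makes the collection $0$ admissible, so $(\Pi,m)$ is then a locus arrangement. Conversely, for a locus arrangement, part (1) applies to $\tau=\xi$ whenever $\delta(\xi)\ne0$. The last assertion is Proposition \ref{P:proj}.
\end{proof}

\section{Isospectral rigidity of rational Calogero--Moser systems}

In this section we prove Theorem B. The potentials listed there satisfy the locus equations, being orthogonal sums of a translated locus potential and Adler--Moser potentials. For the converse, we fix an admissible $\tau$.

Let $U$ be a plane spanned by two vectors of $\Pi$, and put $\Pi_U=\Pi\cap U$. Let $\alpha\in\Pi_U$, let $v_0$ be a root of $\theta_{\tau_\alpha}$, and let $e\in U$ be a unit vector orthogonal to $\alpha$. By the first locus equation, $\sum_{\gamma\ne\alpha}(\alpha,\gamma)u_{\tau_\gamma}'(\gamma(x))$ is constant on the hyperplane $\alpha(x)=v_0$. Take $x=v_0\alpha+te+w$ and let $w$ tend to infinity in a generic direction of $U^\perp$. This removes the terms with $\gamma\notin U$, if there are any. Letting $t\to\infty$ shows that the constant is zero. Hence
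\begin{equation}\label{E:line}
\sum_{\gamma\in\Pi_U\setminus\{\alpha\}}(\alpha,\gamma)\,u_{\tau_\gamma}'\bigl(\gamma(v_0\alpha+te)\bigr)=0 .
\end{equation}
The \emph{polar lines} in $U$ are the lines $\gamma(x)=c$, where $\gamma\in\Pi_U$ and $c$ is a root of $\theta_{\tau_\gamma}$. For a polar line $l$, let $n_l>0$ be the multiplicity of this root, and write $\gamma=(\cos\vartheta_l,\sin\vartheta_l)$ in an orthonormal basis of $U$. Taking polar parts in \eqref{E:line}, we get, for each polar line $l$ and each point $o\in l$,
\begin{equation}\label{E:vertex}
\sum_{l'\ni o,\ l'\ne l}n_{l'}\frac{\cos(\vartheta_{l'}-\vartheta_l)}{\sin^3(\vartheta_{l'}-\vartheta_l)}=0 .
\end{equation}

\subsection{Baker--Akhiezer arrangements}
Let $g$ be as in Proposition \ref{P:proj}, and let $(\xi,z)$ be its linear part. Replacing $\tau$ by $\tau-\xi$, which translates the potential, we may assume that no $\tau_\alpha$ has a linear term. Suppose that $\tau_\alpha\ne0$ and $(\alpha,\beta)\ne0$ for some $\beta\ne\alpha$. Let $U$ be the span of $\alpha$ and $\beta$. Let $q\ge3$ be the least degree of a term occurring in the $\tau_\gamma$, $\gamma\in\Pi_U$.

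We first show that $|\Pi_U|\le q$. Let $g_q$ be the component of $g$ of degree $q$. If $s^q$ occurs in $\tau_\gamma$, its coefficient is $g_q(\gamma)$. So $g_q|_U$ is a non-zero binary form of odd degree. Its derivative along the rotation field of $U$ is then also a non-zero form of degree $q$. On the line $H_\gamma\cap U$ the rotation field is parallel to $\gamma$, and $\partial_\gamma g_q=0$ on $H_\gamma$. So this derivative vanishes on $|\Pi_U|$ distinct lines, which gives the bound.

Since $\tau_\alpha\ne0$, Lemma \ref{L:AM} shows that $\theta_{\tau_\alpha}$ has a root $v_0\ne0$. For $\gamma\in\Pi_U\setminus\{\alpha\}$ write $\gamma=b_\gamma(e+c_\gamma\alpha)$. The numbers $c_\gamma$ are distinct. By Lemma \ref{L:AM}(1), equation \eqref{E:line} gives, as $t\to\infty$,
\[
\sum_\gamma\frac{C_\gamma}{(t+v_0c_\gamma)^3}=O(t^{-3-q}),\qquad C_\gamma=m_\gamma(m_\gamma+1)\frac{c_\gamma}{b_\gamma^2}.
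\]
Hence $\sum_\gamma C_\gamma c_\gamma^j=0$ for $0\le j<q$. There are fewer than $q$ summands, so all $C_\gamma$ vanish by the Vandermonde determinant. In particular $c_\beta=0$, that is, $(\alpha,\beta)=0$. This contradiction proves Theorem B in case (a). \qed

\begin{proposition}\label{P:ND}
The locus equations and the identities \eqref{E:BA} imply \eqref{E:ND}.
\end{proposition}

\begin{proof}
At each $\alpha$, both sets of identities split according to the planes through $\alpha$. So they pass from $\Pi$ to its intersection with any subspace. Consider a counterexample in which $\Pi$ spans a space $U$ with radical $N\ne0$, and $\dim U$ is minimal.

If $\dim U=2$, then after changing signs all $\gamma\in\Pi$ have the form $e+c_\gamma\nu$, where $\nu$ spans $N$. The first identity \eqref{E:BA} reads $\sum_{\beta\ne\alpha}m_\beta/(c_\alpha-c_\beta)=0$. Multiplying by $m_\alpha c_\alpha$ and summing over $\alpha$ gives $\sum_{\alpha\ne\beta}m_\alpha m_\beta=0$, which is absurd.

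If $\dim U>2$, write $U=\bar U\oplus N$, and let $\bar\alpha$ be the projection of $\alpha$ to $\bar U$. By minimality, the $\bar\alpha$ are pairwise non-proportional. Choose $x_0\in V$ not orthogonal to $N$, and restrict the identities to $x_0+\bar U$. Their leading terms show that the $\bar\alpha$ form a Baker--Akhiezer arrangement in $\bar U$, which satisfies \eqref{E:ND} by minimality. The hyperplanes $\bar\alpha(x)+\alpha(x_0)=0$ satisfy the locus equations. By case (a) they have a common point $\xi\in\bar U$; here the isolated vectors are handled by adding multiples of them to $\xi$. Then $x_0+\xi$ is orthogonal to $\Pi$ but not to $N$, a contradiction.
\end{proof}

\subsection{Real arrangements}
Let $\Pi\subset\RR^n$. We adapt the classical argument which shows that Coxeter chambers are simplicial.

Consider real lines through a point which satisfy \eqref{E:vertex}. Suppose that two neighbouring lines make an angle of at least $\pi/2$. Then all non-zero terms in the equation for one of them have the same sign. So there are just two lines, and they are orthogonal. Thus, at each vertex, either all angles are acute or exactly two orthogonal lines meet. As the collection $0$ is admissible, this applies in particular to the lines $H_\gamma\cap U$, $\gamma\in\Pi_U$.

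\smallskip\noindent
\underline{Claim}. If $\Pi_U$ contains two non-orthogonal vectors, then the polar lines in $U$ are concurrent.

\smallskip
Coincidence of two polar lines and concurrence of three are linear conditions on the roots $c$, with real coefficients. Applying a generic $\RR$-linear map $\CC\to\RR$ to these roots, we get an arrangement of real lines with the same incidences. It satisfies \eqref{E:vertex}, so all exterior angles of its chambers are at least $\pi/2$.

Take a chamber containing a ray of generic direction. Its exterior angles add up to less than $\pi$, so it has a single vertex $o$. It is a translate of a sector formed by the lines $H_\gamma\cap U$, so its angle is acute. Then all angles at $o$ are acute. The chamber on the other side of one of its edges is unbounded, so its exterior angles add up to at most $\pi$. The one at $o$ exceeds $\pi/2$, so $o$ is its only vertex. Going around $o$, we cover the plane by chambers whose only vertex is $o$. The claim follows.

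\smallskip
Let $\Pi_1$ be the set of non-isolated vectors. By the claim, $\theta_{\tau_\gamma}$ has a single root $c_\gamma$ for each $\gamma\in\Pi_1$. So $\tau_\gamma=c_\gamma s$ by Lemma \ref{L:AM}. Moreover, $c_\gamma$ is a linear function of $\gamma$ on the intersection of $\Pi_1$ with any plane. We put $c_{-\gamma}=-c_\gamma$.

Let $C$ be a chamber of the real hyperplanes $H_\gamma$, $\gamma\in\Pi_1$, with inward normals $\alpha_1,\dots,\alpha_r$. Any two of these are the inward normals of a sector in the plane they span. Hence $(\alpha_i,\alpha_j)\le0$ for $i\ne j$. As the $\alpha_i$ lie in an open half-space, they are linearly independent, and they form a basis of the span of $\Pi_1$. So the complex span of $\Pi_1$ contains a unique $\xi_C$ with $\alpha_i(\xi_C)=c_{\alpha_i}$ for all $i$.

Let $C'$ be adjacent to $C$ along $H_{\alpha_1}$. Both chambers are simplicial, so the other normals of $C'$ lie in the planes spanned by $\alpha_1$ and $\alpha_i$. Linearity on these planes gives $\xi_{C'}=\xi_C$. Hence $\xi=\xi_C$ does not depend on $C$, and $c_\gamma=\gamma(\xi)$ for all $\gamma\in\Pi_1$. This proves Theorem B in case (b). \qed

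\subsection{Large arrangements of lines of multiplicity one}
We use the following three results.
\begin{itemize}
\item[(I)] The lines of a planar locus arrangement are given, in polar coordinates, by the zeros of a Wronskian $\Wr\bigl(\sin(k_1\vartheta+\rho_1),\dots,\sin(k_r\vartheta+\rho_r)\bigr)$, with integers $0<k_1<\dots<k_r$ and $\rho_j\in\CC$. A line of multiplicity $m$ is a zero of order $m(m+1)/2$. See \cite{BL,Be} and \cite[Section 4]{CFV}.
\item[(II)] Consider $N\ge6$ lines in $\mathbb P^2_\CC$, at most $2N/3$ of which pass through any point. Let $t_r$ be the number of $r$-fold points. Then $t_2+\frac34t_3\ge N+\sum_{r\ge5}(r^2/4-r)t_r$. This is Bojanowski's form of an inequality of Langer \cite{La}; see \cite[Section 3]{Po}.
\item[(III)] Let $Z\subset\CC^3$ be an irreducible surface whose equation involves all three coordinates. Then either $|Z\cap S^3|=O(|S|^{11/6})$ for all finite $S\subset\CC$, or near a generic point $Z$ is given by $F_1(a_1)+F_2(a_2)+F_3(a_3)=0$ with locally invertible analytic functions $F_i$. This is the Elekes--Szab\'o theorem in the form \cite[Theorem 1.1]{RSZ}.
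\end{itemize}

In case (c) there are $N=|\Pi|$ polar lines, and they have distinct directions. Suppose that they are not concurrent. By \eqref{E:vertex}, the lines through each vertex form a locus arrangement. In particular, the two lines at a double point are orthogonal, so each line has at most one double point. A line missing a given $r$-fold point meets the lines through it in $r$ distinct points. At least $r-1$ of these lie on a further line, so $N\ge2r$. Thus (II) applies, and
\begin{equation}\label{E:count}
N(N-1)=\sum_rr(r-1)t_r\le18t_2+18t_3+12t_4 .
\end{equation}
We show that the right side is $O(N^{11/6})$.

By (I), a vertex with at most four lines has type $(k_j)=(2),(3),(4),(1,2)$ or $(1,3)$. In the first three types the angles are fixed, so there are $O(N)$ such vertices. For the type $(1,k)$, $k\in\{2,3\}$, computing the Wronskian shows that the numbers $a_l=e^{2i\vartheta_l}$ form, up to a common factor, an unramified fibre of
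\[
f(a)=a^k\,\frac{(k+1)-(k-1)a}{(k+1)a-(k-1)} .
\]
Let $Z$ be an irreducible component of the closure of the set of triples $\lambda(a_1,a_2,a_3)$, where $\lambda\in\CC^*$ and the $a_j$ are distinct points of one such fibre. Different vertices give different triples. So it suffices to prove the first alternative of (III) for each $Z$.

The function $\log f(e^t)$ is odd and has a zero of order three at $t=0$. So there is an odd invertible germ $\kappa$ with $\log f(e^{\kappa(\sigma)})=\sigma^3$. As $f$ has degree three or four, its monodromy is transitive on the three-element subsets of a fibre. Hence $Z$ has a branch
\[
t_j=\log a_j=t+\kappa(\omega^{j-1}\sigma),\qquad j=1,2,3,
\]
where $\omega$ is a primitive cube root of unity. This branch is a graph $t_3=G(t_1,t_2)$. The function $G$ is odd, its linear part is $-\omega t_1-\omega^2t_2$, and $G(t_1+t,t_2+t)=G(t_1,t_2)+t$. In particular, (III) applies to $Z$.

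The partial derivatives $G_1,G_2$ are even functions of $t_1-t_2$ with sum $1$. The second alternative of (III) would give $\partial_{t_1}\partial_{t_2}\log(G_1/G_2)=0$. Then $G_1$ and $G_2$ would be constant, and $a_3=a_1^{-\omega}a_2^{-\omega^2}$ on the branch. This function is not algebraic. So the first alternative holds, and \eqref{E:count} fails for large $N$. The polar lines therefore have a common point $\xi$, which proves Theorem B in case (c). \qed

\section{Deformations by operators of infinite order}

Following \cite[Section 5]{BZ}, let $\mathsf{Gr}_\mu(R)$ be the set of subspaces $W\subset R$ whose elements of degree at most $\mu+j$ form a space of dimension $\binom{n+j}{n}$ for all $j\ge0$. Burban and Zheglov attach to an $A$-submodule $W\in\mathsf{Gr}_\mu(R)$ an embedding of $A$ into an algebra of operators of infinite order. They ask which rank one modules lie in $\mathsf{Gr}_\mu(R)$. We do not classify these modules. The next theorem shows that they are never exhausted by the spectral modules of Theorem A when $|\Pi|\ge2$ and $(\Pi,m)$ is a locus arrangement.

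\begin{theorem}\label{T:deform}
Let $(\Pi,m)$ be a locus arrangement. For $\eta\in V$ with $\delta(\eta)\ne0$ and $c\in\CC\setminus\ZZ$, put
\[
W_{\eta,c}=\{f\in R\mid(1+(\eta,z))^cf\in\delta_\alpha Q_{m_\alpha}\text{ for all }\alpha\}.
\]
Then $W_{\eta,c}$ is divisorial and locally free in codimension one. It lies in $\mathsf{Gr}_\mu(R)$ and has no non-zero elements of degree less than $\mu$. If $|\Pi|\ge2$, it is neither projective nor the spectral module of a realization.
\end{theorem}

\begin{proof}
The module has the form $M(m,h)$, where the coefficient of $s$ in $h_\alpha$ is
\[
\sum_{\beta\ne\alpha}\frac{m_\beta(\alpha,\beta)}{\beta(y)}-\frac{c\,\alpha(\eta)}{1+(\eta,y)} .
\]
If $\alpha$ is not proportional to $\eta$, this function has a pole along a hyperplane missing the origin. That never happens for $P(g)$ or $W(\tau)$, which proves the last assertion.

Let $f=f_0+\dots+f_N\in R$, with $f_i$ homogeneous of degree $i$. Let $G$ be an analytic germ in one variable with $G^{(k)}(0)\ne0$ for all $k$, and put $f_G=\sum_if_i(z)G^{(i)}((\eta,z))$. The coefficient of $s^{j}$ in $f_G/\delta_\alpha$ is a finite sum
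\[
\sum_kb_k(y)G^{(k)}((\eta,y)),
\]
where $b_k$ is independent of $G$ and homogeneous of degree $k-j-\deg\delta_\alpha$. Looking at the term of lowest degree, we see that this sum vanishes if and only if all $b_k$ vanish. So the condition $f_G\in\delta_\alpha Q_{m_\alpha}$ does not depend on $G$.

For $G=\exp$ we have $f_G=e^{(\eta,z)}f$. For $G(t)=(1+t)^{c+N}$ we have $f_G=(1+(\eta,z))^c\tilde f$, where
\[
\tilde f=\sum_{i=0}^NG^{(i)}(0)\,f_i\,(1+(\eta,z))^{N-i}.
\]
The map $f\mapsto\tilde f$ is a triangular automorphism of the space of polynomials of degree at most $N$. We have just seen that $f\in W(-\eta)$ if and only if $\tilde f\in W_{\eta,c}$. So these two modules have the same Hilbert function, which is given by Proposition \ref{P:Krichever}(2).
\end{proof}

\begin{example}
If $\eta=-\xi/c$ and $c\to\infty$, the conditions defining $W_{\eta,c}$ tend to those defining the Calogero--Moser module $W(\xi)$. For $A=\CC[z_1^2,z_1^3,z_2^2,z_2^3]$, the choice $\eta=(\beta/\xi_2,\beta/\xi_1)$, $c=-\xi_1\xi_2/\beta$ gives the module $W_\beta$ of \cite[Section 6]{BZ}.
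\end{example}

\section{Appendix: Adler--Moser potentials}

The following facts are classical over $\CC$; see \cite{AM,Wi}. We prove them in the form used above, over any field $K\supset\CC$.

\begin{lemma}\label{L:AM}
Let $m\ge1$ and $h\in\TT_m(K)$, and define $\theta_h$ and $u_h$ by \eqref{E:AM}.
\begin{enumerate}
\item The polynomial $\theta_h$ has degree $m(m+1)/2$, and $\theta_{h+cs}(v)=\theta_h(v-c)$. If $s^q$ divides $h$, then $u_h=m(m+1)v^{-2}(1+O(v^{-q}))$ at infinity.
\item There are functions $\lambda_{ji}\in\theta_h^{-1}K[v]$ of negative degree, for $0\le j<m\le i<2m$, with the following property. Let $L\supset K$ be a field, let $v\in L$ with $\theta_h(v)\ne0$, and let $f=\sum f_is^i\in L[[s]]$. Then
\[
fe^{vs-h}\in Q_m\iff f_j=\sum_{i=m}^{2m-1}\lambda_{ji}(v)f_i\quad\text{for }0\le j<m .
\]
Moreover, $\lambda_{m-1,m}=-\theta_h'/\theta_h$.
\item Put $p_h=s^m+\sum_{j<m}\lambda_{jm}s^j$. Then $(\partial_v^2+2s\partial_v-u_h)p_h=0$. The potential $u_h$ determines $h$. If $u_h\in\CC(v)$, then $h\in\TT_m(\CC)$.
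\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s^q$ divides $h$, then $q_l=v^{2l-1}(1+O(v^{-q}))/(2l-1)!$. This always holds with $q=1$. The Wronskian of $v,v^3,\dots,v^{2m-1}$ is a non-zero multiple of $v^{m(m+1)/2}$. The assertions follow from this and the definition.

(2) The condition on $f$ is the linear system $\sum_{i<2m}f_iq_l^{(i)}(v)=0$, $1\le l\le m$. Solve it for $f_0,\dots,f_{m-1}$ by Cramer's rule. The determinant is $\theta_h$, and replacing the $j$-th derivatives in it by the $i$-th ones lowers its degree by at least $i-j$. For $j=m-1$ and $i=m$ the new determinant is $\theta_h'$.

(3) The polynomial $(\partial_v^2+2s\partial_v-u_h)p_h$ satisfies the condition in (2). It has degree less than $m$ in $s$, because $u_h=2\lambda_{m-1,m}'$. So it is zero. Equivalently,
\[
2\lambda_{j-1,m}'=u_h\lambda_{jm}-\lambda_{jm}'',\qquad\lambda_{mm}=1 .
\]
For $j<m$ the functions $\lambda_{jm}$ vanish at infinity. So $u_h$ determines $p_h$. If $u_h\in\CC(v)$, then the coefficients of $p_h$ lie in $\CC((v^{-1}))$.

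Next, $p_h(v,0)\ne0$. Otherwise the condition in (2) would make $p_h$ divisible by $s^2$. Then $s^{-2}p_h$ would be a non-zero polynomial of degree less than $m-1$ satisfying the condition for $m-1$, which (2) excludes. Therefore $h$ is the truncated odd part of $vs+\log\bigl(p_h(v,s)/p_h(v,0)\bigr)$. This proves the last two assertions.
\end{proof}

\end{document}
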